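\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\title{A Short Proof for the Secure Degrees of Freedom of the MIMO Multiple Access Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\def\A{\mathbf{A}} \def\B{\mathbf{B}} \def\D{\mathbf{D}}
\def\E{\mathbf{E}} \def\F{\mathbf{F}} \def\G{\mathbf{G}}
\def\H{\mathbf{H}} \def\I{\mathbf{I}} \def\L{\mathbf{L}}
\def\M{\mathbf{M}} \def\N{\mathbf{N}} \def\P{\mathbf{P}}
\def\Q{\mathbf{Q}} \def\S{\mathbf{S}} \def\T{\mathbf{T}}
\def\U{\mathbf{U}} \def\V{\mathbf{V}} \def\X{\mathbf{X}}
\def\Y{\mathbf{Y}} \def\Z{\mathbf{Z}}
\def\e{\mathbf{e}} \def\g{\mathbf{g}} \def\x{\mathbf{x}}
\def\y{\mathbf{y}} \def\z{\mathbf{z}}
\def\Del{\mathbf{\Delta}} \def\Ps{\mathbf{\Psi}}

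\begin{document}
\maketitle

\begin{abstract}
We study the two-user Gaussian multiple access wiretap channel whose legitimate terminals have $N$ antennas each and whose eavesdropper has $K$. Mukherjee and Ulukus found its sum secure degrees of freedom (s.d.o.f.) for all $N$ and $K$, under both fixed and fading channel gains. We give a short proof of their full theorem. One scheme serves every antenna regime and both channel models. It sends many bounded integer digits with randomly chosen real weights, so that decodability follows from a union bound and no Diophantine approximation is needed. The converse follows from the chain rule and one Gaussian entropy estimate.
\end{abstract}

\section{Introduction}
Two transmitters wish to deliver confidential messages to a common receiver while an eavesdropper listens. Each legitimate terminal has $N$ antennas, and the eavesdropper has $K$. Mukherjee and Ulukus \cite{MU} showed that the sum secure degrees of freedom (s.d.o.f.) of this multiple-input multiple-output (MIMO) channel is a piecewise linear function of $(N,K)$, the same for fixed and for fading gains. The purpose of this paper is to prove their theorem with fewer constructions and more elementary tools.

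Most of the work in \cite{MU} lies in achievability. Five vector space alignment schemes are given for fading gains. Two of them need the channel to vary over three slots. For fixed gains, these two are replaced by mixtures of Gaussian and structured signals, which depend on a residue modulo $3$. One residue calls for a further asymptotic alignment scheme for $N=K=2$. The structured signals are decoded by real interference alignment \cite{MGMK}, which rests on theorems of Khintchine--Groshev type.

We use one single-slot scheme instead. Every beam carries a weighted sum of $m$ digits from $\{0,\ldots,q-1\}$. The usual practice is to fix the number of digits and let their range grow with the power. We fix the range, let the number of digits grow, and draw the weights at random. A difference of two transmitted digit arrays then has its columns in a fixed finite set, and a union bound reduces decodability to a rank condition on the beams. This condition is algebraic, so it suffices to check it at one channel, for which we take a direct sum of very small channels. The antenna regime only determines which summands are used. Fading needs no separate scheme, because the digit alphabets and the weights do not depend on the gains.

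For the converse, we prove the two upper bounds of \cite{MU} from a single estimate on conditional mutual information. This replaces the noisy copies of the inputs, the secrecy penalty and helper lemmas, and the appeal to the secrecy capacity of the MIMO wiretap channel. Apart from textbook facts about entropy and linear algebra, the only result we quote is the coding theorem for the discrete memoryless wiretap channel.

\emph{Related Work:} Cooperative jamming on the multiple access wiretap channel goes back to Tekin and Yener \cite{TY}. Xie and Ulukus \cite{XU} solved the single-antenna case. The alignment pattern that we use, in which each user hides under the other's jamming while the two jamming signals coincide at the receiver, is theirs. So is the plan of adding a sum rate bound to a single-user bound in the converse. Nafea and Yener \cite{NY} treated the MIMO wiretap channel with a helper. The MIMO alignment equations that we impose are those of \cite{MU}, which is the closest work and contains the only earlier proof of the theorem known to us.

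Inputs of the form $\sum_k r^kD_k$, with independent digits $D_k$, were used for interference channels by Wu, Shamai and Verd\'u \cite{WSV}. Stotz and B\"olcskei \cite{SB} avoided Diophantine approximation by choosing $r$ with Hochman's theorem on self-similar measures. Our independent weights serve the same end by elementary means. Our rank condition is of the kind that governs Diophantine exponents in the work of Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS}, although we use none of their results. Algebraic irrational gains were exploited by Etkin and Ordentlich \cite{EO}. Certifying generic rank at one channel assembled from small subnetworks is a known device; Dong, Sun and Jafar \cite{DSJ} use it for over-the-air computation. Our rectangular summands are the Kronecker blocks of a matrix pencil, and their beams are short alignment paths in the sense of \cite{BCT}.

\section{System Model}
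We use the model of \cite{MU}. In slot $t$, the receiver and the eavesdropper observe
\begin{align}
\Y(t) &= \H_1(t)\X_1(t)+\H_2(t)\X_2(t)+\N_1(t),\\
\Z(t) &= \G_1(t)\X_1(t)+\G_2(t)\X_2(t)+\N_2(t),
\end{align}
where $\H_i(t)\in\mathbb{R}^{N\times N}$, $\G_i(t)\in\mathbb{R}^{K\times N}$, and all noise entries are independent standard Gaussians. The inputs obey $E\|\X_i(t)\|^2\le P$. The entries of the four matrices, called the gains, are i.i.d.\ with a continuous distribution of bounded support. \emph{Fixed} gains are drawn once and then treated as constants. \emph{Fading} gains are drawn anew in each slot. Every terminal knows the current gains. We write $\Omega$ for all the gains in a block of $n$ slots.

Transmitter $i$ has a uniform message $W_i$ of rate $R_i$ and private randomness, all mutually independent. The pair $(R_1,R_2)$ is achievable if there are codes for which, as $n\to\infty$, the receiver's error probability vanishes and
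\begin{align}
\tfrac1n I(W_1,W_2;\Z^n\mid\Omega)\to0. \label{eq:secrecy}
\end{align}
The sum s.d.o.f.\ $d_s$ is the largest value of $d_1+d_2$, where $d_i=\lim_{P\to\infty}R_i/(\frac12\log P)$ along achievable pairs. Logarithms are binary, $(x)^+=\max(x,0)$, and $\|\cdot\|$ is the Euclidean or spectral norm.

By Fubini's theorem and induction on the number of variables, a nonzero polynomial in the gains is almost surely nonzero. Hence countably many nonzero rational functions of the gains are almost surely all defined and nonzero. In particular, $\H_1$ and $\H_2$ are almost surely invertible.

\section{Main Result}
\begin{Theo}[Mukherjee and Ulukus \cite{MU}]\label{theo}
For fading gains, and for almost all fixed gains, $d_s=d^*(N,K)$, where
\begin{align}
d^*(N,K)=\begin{cases}
N, & K\le \frac12N,\\
\frac23(2N-K), & \frac12N\le K\le N,\\
\frac23N, & N\le K\le\frac43N,\\
2N-K, & \frac43N\le K\le 2N,\\
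0, & K\ge 2N.
\end{cases}\label{eq:main}
\end{align}
\end{Theo}

Section~\ref{sec:converse} proves $d_s\le d^*$, and Section~\ref{sec:ach} proves $d_s\ge d^*$. Each section treats the two channel models together.

The proof also makes ``almost all'' explicit. It only requires that certain nonzero rational functions with algebraic coefficients be defined and nonzero at the given gains. Thus the theorem holds for every fixed channel whose gains are algebraically independent over $\mathbb{Q}$.

\section{Proof of the Converse}\label{sec:converse}
We show that
\begin{align}
d_1+d_2&\le\min\left(N,(2N-K)^+\right),\label{eq:b1}\\
d_1+d_2&\le\tfrac23\left(N+(N-K)^+\right).\label{eq:b2}
\end{align}
The smaller right-hand side equals $d^*(N,K)$. Both bounds come from the next lemma, which says that one noisy observation adds to another only through the dimensions that the other misses.

\begin{Lem}\label{lem:gauss}
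Let $\A(t)$ and $\B(t)$ be matrices formed from the gains of slot $t$ and zeros, by a rule independent of $t$, with $\dim\A(\ker\B)=\rho$ almost surely. Let $\Y'=\A\S+\N'$ and $\Z'=\B\S+\N''$ in each slot, where $E\|\S(t)\|^2\le2P$ and the noise entries are i.i.d.\ standard Gaussians independent of $(\S^n,\Omega)$. Then
\begin{align}
\tfrac1nI(\S^n;\Y'^n\mid\Z'^n,\Omega)\le\tfrac{\rho}{2}\log P+o(\log P),
\end{align}
uniformly in $n$ and in the law of $\S^n$.
\end{Lem}

\begin{proof}
Let $\A$ have $a$ rows, let $\beta$ be a constant bounding $\|\A\|$, and fix $c>0$. With $\B^\dagger$ the pseudoinverse, put $\L=\A\B^\dagger$ if $\|\A\B^\dagger\|\le c$, and $\L=\mathbf{0}$ otherwise. Then $\D=\A-\L\B$ has norm at most $\beta$. In the first case $\D=\A(\I-\B^\dagger\B)$ has rank $\rho$. Since conditioning reduces entropy,
\begin{align}
I(\S^n;\Y'^n\mid\Z'^n,\Omega)\le\sum_{t=1}^n\left[h\big(\Y'(t)-\L(t)\Z'(t)\mid\Omega\big)-h\big(\N'(t)\big)\right].
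\end{align}
Fix $t$ and put $p=E[\|\S(t)\|^2\mid\Omega]$. Given $\Omega$, the vector $\Y'-\L\Z'=\D\S+\N'-\L\N''$ has second moment matrix at most $(1+c^2)\I+p\D\D^T$. Gaussians maximize entropy, so for $P\ge1$ the $t$th summand is at most
\begin{align}
\tfrac a2\log(1+c^2)+\tfrac12E\left[\rank\D\cdot\log(1+\beta^2p)\right]
\le\tfrac12E[\rank\D]\log P+\tfrac a2\log\left((1+c^2)(1+2\beta^2)\right).
\end{align}
Here we used $1+\beta^2p\le P(1+\beta^2p/P)$, Jensen's inequality and $Ep\le2P$. Finally, $E[\rank\D]\le\rho+a\Pr(\|\A\B^\dagger\|>c)$, which tends to $\rho$ as $c\to\infty$.
\end{proof}

In the rest of this section, we drop the superscript $n$ and the conditioning on $\Omega$. Note that $\X_1$ and $\X_2$ are independent given $\Omega$.

\subsection{Proof of $d_1+d_2\le\min(N,(2N-K)^+)$}
Fano's inequality, \eqref{eq:secrecy} and data processing give
\begin{align}
n(R_1+R_2)\le I(W_1,W_2;\Y,\Z)-I(W_1,W_2;\Z)+o(n)\le I(\X_1,\X_2;\Y\mid\Z)+o(n).\label{eq:fano}
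\end{align}
Apply Lemma~\ref{lem:gauss} with $\A=[\H_1\ \H_2]$ and $\B=[\G_1\ \G_2]$. Almost surely,
\[
\rho=\rank\begin{bmatrix}\A\\ \B\end{bmatrix}-\rank\B=\min(N+K,2N)-\min(K,2N),
\]
which is the right-hand side of \eqref{eq:b1}.

\subsection{Proof of $d_1+d_2\le\frac23(N+(N-K)^+)$}
By the chain rule and the independence of the inputs,
\begin{align}
I(\X_1,\X_2;\Y\mid\Z)&=I(\X_1;\Y\mid\Z,\X_2)+I(\X_2;\Y\mid\Z)\\
&\le I(\X_1;\Y\mid\Z,\X_2)+I(\X_2;\Y,\Z\mid\X_1)\\
&=I(\X_1;\Y\mid\Z,\X_2)+I(\X_2;\Y\mid\X_1)+I(\X_2;\Z\mid\Y,\X_1).
\end{align}
Insert this in \eqref{eq:fano} and add the Fano bound $nR_1\le I(\X_1;\Y)+o(n)$ to obtain
\begin{align}
n(2R_1+R_2)\le I(\X_1,\X_2;\Y)+I(\X_1;\Y\mid\Z,\X_2)+I(\X_2;\Z\mid\Y,\X_1)+o(n).
\end{align}
In the last two mutual informations, the known input can be subtracted from both outputs and then dropped, by independence. Lemma~\ref{lem:gauss} therefore applies to the three terms with $(\A,\B)=([\H_1\ \H_2],\mathbf{0})$, $(\H_1,\G_1)$ and $(\G_2,\H_2)$. The values of $\rho$ are $N$, $(N-K)^+$ and $0$. Hence $2d_1+d_2\le N+(N-K)^+$. Adding the same bound with the users exchanged gives \eqref{eq:b2}.

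\section{Achievable Scheme for Fixed and Fading Channel Gains}\label{sec:ach}
We may assume $K<2N$. Throughout, $\{i,j\}=\{1,2\}$. Transmitter $i$ will invert $\H_i$, so the eavesdropper sees it through $\F_i=\G_i\H_i^{-1}$. We first choose the beams, then the weights of the digits, and then assemble the code.

\subsection{The Beams}
The columns of $\P_i$ below are the message beams of user $i$, and the columns of $\Q$ are the jamming beams, which both users share. Property (a) will give secrecy and property (b) decodability.

\begin{Lem}\label{lem:beams}
There are integers $n_0,n_1,n_2\ge0$ with $n_1+n_2=3d^*(N,K)$, and constant matrices $\E_i\in\{0,1\}^{n_0\times n_i}$ with at most one $1$ per row, with the following property. There are matrices $\P_i\in\mathbb{R}^{N\times n_i}$ and $\Q\in\mathbb{R}^{N\times n_0}$, rational in the gains, such that almost surely:
\begin{itemize}
\item[(a)] $\F_1\P_1=\F_2\Q\E_1$ and $\F_2\P_2=\F_1\Q\E_2$;
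\item[(b)] the matrix $\M=[\P_1\ \P_2\ \Q]$ satisfies $\rank(\M\Del)\ge\frac13\rank\Del$ for every integer matrix $\Del$ with $n_1+n_2+n_0$ rows.
\end{itemize}
\end{Lem}

\begin{proof}
We build the beams in groups of three kinds, each defined by a linear system:
\begin{center}
\begin{tabular}{lll}
group & system & placement\\ \hline
single $\x$ of user $i$ & $\F_i\x=\mathbf{0}$ & $\x$ in $\P_i$\\
pair $(\x,\y)$ & $\F_1\x=\F_2\y$ & $\x$ in $\P_1$, $\y$ in $\Q$\\
triple $(\x,\y,\z)$ & $\F_1\x=\F_2\y$, \ $\F_1\y=\F_2\z$ & $\x$ in $\P_1$, $\y$ in $\Q$, $\z$ in $\P_2$
\end{tabular}
\end{center}
Any list of groups satisfies (a), with $\E_i$ marking which columns of $\Q$ and $\P_i$ belong to the same group. It remains to find a list with $3d^*$ message beams that satisfies (b).

\emph{A reference channel.} Let $\theta=2^{1/3}$, and let $\e_1,\e_2,\ldots$ be the standard basis vectors. Consider the following six blocks, where $k$ runs over $0,1,2$.
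\begin{center}
\begin{tabular}{ccclc}
size $(N,K)$ & $\F_1\x$ & $\F_2\x$ & groups & message beams\\ \hline
$(1,0)$ & empty & empty & singles $\theta^k\e_1$ of user 1 & 3\\
$(2,1)$ & $x_2$ & $x_1$ & singles $\theta^k\e_i$ of user $i=1,2$ & 6\\
$(1,1)$ & $\theta x_1$ & $x_1$ & one triple $(1,\theta,\theta^2)$ & 2\\
$(3,4)$ & $(0,\x)$ & $(\x,0)$ & triples $\theta^k(\e_1,\e_2,\e_3)$ & 6\\
$(2,3)$ & $(0,\x)$ & $(\x,0)$ & pairs $\theta^k(\e_1,\e_2)$ & 3\\
$(1,2)$ & $(0,\x)$ & $(\x,0)$ & none & 0
\end{tabular}
\end{center}
In each row the last entry is $3d^*$. Our $(N,K)$ is a nonnegative integer combination of the sizes in two adjacent rows:
\begin{align}
(N,K)=\begin{cases}
(N-2K)\,(1,0)+K\,(2,1), & K\le\frac12N,\\
(N-K)\,(2,1)+(2K-N)\,(1,1), & \frac12N\le K\le N,\\
(4N-3K)\,(1,1)+(K-N)\,(3,4), & N\le K\le\frac43N,\\
(3N-2K)\,(3,4)+(3K-4N)\,(2,3), & \frac43N\le K\le\frac32N,\\
(2N-K)\,(2,3)+(2K-3N)\,(1,2), & \frac32N\le K\le2N.
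\end{cases}
\end{align}
The reference channel has $\H_i=\I$, with $\G_i=\F_i$ the corresponding direct sum of blocks. Give it all the groups of its blocks, padded with zeros. Since $d^*$ is linear on each of the five ranges, there are $3d^*(N,K)$ message beams.

Let $\M^0$ be the resulting matrix $\M$. Its columns are distinct vectors of the form $\theta^k\e_l$ with $k\in\{0,1,2\}$, so they are linearly independent over $\mathbb{Q}$. For an integer matrix $\Del$, the $\mathbb{Q}$-span of the columns of $\M^0\Del$ therefore has dimension $\rank\Del$. It lies inside their span over the cubic field $\mathbb{Q}(\theta)$, which has dimension $3\rank(\M^0\Del)$ over $\mathbb{Q}$. This is (b) at the reference channel.

\emph{Passing to almost all channels.} Every system in use has full row rank at the reference channel. It suffices to check this block by block. In the first three blocks, $\F_1$ and $\F_2$ are both onto, so all three kinds of system have full row rank. In a block of size $(a,a+1)$, the equation $\F_1\x=\F_2\y$ says that $x_a=0$ and $\y=(0,x_1,\ldots,x_{a-1})$. The pair system thus has nullity $a-1=2a-(a+1)$. For $a\ge2$, the triple system has nullity $a-2=3a-2(a+1)$. Both have full row rank. This covers all cases, since singles occur only in sums of the first three blocks, and triples never occur together with the block $(1,2)$.

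Now write the system of a group as $\Ps\boldsymbol{\xi}=\mathbf{0}$, and let $\boldsymbol{\xi}^0$ be its chosen solution at the reference channel. For general gains, define the group by orthogonal projection:
\begin{align}
\boldsymbol{\xi}=\left(\I-\Ps^T(\Ps\Ps^T)^{-1}\Ps\right)\boldsymbol{\xi}^0.
\end{align}
This is a rational function of the gains, and it solves the system wherever it is defined. At the reference channel it is defined and equals $\boldsymbol{\xi}^0$. For each $\Del\ne\mathbf{0}$, some minor of $\M\Del$ of order at least $\frac13\rank\Del$ is nonzero at the reference channel, and so is a nonzero rational function. There are countably many $\Del$, so (b) holds almost surely.
\end{proof}

\subsection{The Weights}
Fix an integer $q\ge2$ and a matrix $\M$ with property (b). For $\g\in[0,1]^m$, let
\begin{align}
\delta(\g)=\min_{\Del}\|\M\Del\g\|,
\end{align}
where $\Del$ runs over the nonzero $(n_1+n_2+n_0)\times m$ integer matrices with entries of absolute value less than $2q$.

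\begin{Lem}\label{lem:weights}
If $\g$ is uniform on $[0,1]^m$, then $\Pr\left(\delta(\g)\le(5q)^{-3m}\right)\to0$ as $m\to\infty$.
\end{Lem}

\begin{proof}
Put $\epsilon=(5q)^{-3m}$. Classify the matrices $\Del$ by the set $\mathcal{C}$ of their columns. The possible sets belong to a finite list that does not depend on $m$, so it suffices to treat one $\mathcal{C}$. Let its span have dimension $r\ge1$. A vector in this span is determined by a suitable choice of $r$ coordinates. Hence $|\mathcal{C}|\le(4q)^r$, and the class contains at most $(4q)^{rm}$ matrices.

By (b), the set $\M\mathcal{C}$ contains $s\ge r/3$ linearly independent vectors. For any $\Del$ in the class, they occur as columns of $\M\Del$. Condition on all entries of $\g$ except $s$ entries that multiply these vectors. The event $\|\M\Del\g\|\le\epsilon$ confines those entries to an ellipsoid of volume at most $C\epsilon^s\le C\epsilon^{r/3}$, where $C$ depends only on $\M$ and $\mathcal{C}$. By the union bound, the class contributes probability at most
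\[
C(4q)^{rm}\epsilon^{r/3}=C(4/5)^{rm}\to0.\qedhere
\]
\end{proof}

\subsection{The Code}
Take the beams of Lemma~\ref{lem:beams} for the current gains. Multiply $\M$ by a positive factor, depending on the gains, so that for each $i$ the lengths of the columns of $\H_i^{-1}[\P_i\ \Q]$ sum to at most $1$. This preserves (a) and (b). Keep $q$ fixed and set
\begin{align}
m=\left\lfloor\frac{\log P}{6\log(6q)}\right\rfloor,\qquad\lambda=\frac{\sqrt P}{qm},
\end{align}
with $P$ large enough that $m\ge1$. Let the message digits $\V_i$ and the jamming digits $\U_i$ be independent matrices of sizes $n_i\times m$ and $n_0\times m$, with i.i.d.\ entries uniform on $\{0,\ldots,q-1\}$. For a weight vector $\g\in[0,1]^m$, transmitter $i$ sends
\begin{align}
\X_i=\lambda\H_i^{-1}(\P_i\V_i+\Q\U_i)\g.\label{eq:scheme}
\end{align}
The entries of $\V_i\g$ and $\U_i\g$ lie in $[0,qm]$, so $\|\X_i\|^2\le P$. Put $\T_i=\E_i\V_i+\U_j$. By (a), the outputs are
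\begin{align}
\Y&=\lambda\M\begin{bmatrix}\V_1\\ \V_2\\ \U_1+\U_2\end{bmatrix}\g+\N_1,\label{eq:Y}\\
\Z&=\lambda(\F_2\Q\T_1+\F_1\Q\T_2)\g+\N_2.\label{eq:Z}
\end{align}

\emph{Decodability.} The receiver picks the stacked digit matrix in \eqref{eq:Y} whose noiseless output is nearest to $\Y$, and reads off estimates $\hat\V_1,\hat\V_2$. It can err only if $\|\N_1\|\ge\lambda\delta(\g)/2$. Since $\sqrt P\ge(6q)^{3m}$,
\begin{align}
\lambda(5q)^{-3m}\ge\frac{(6/5)^{3m}}{qm}\to\infty\qquad\text{as }P\to\infty.
\end{align}
By Lemma~\ref{lem:weights}, for almost all gains the error probability averaged over $\g$ tends to $0$. Under fading, it still tends to $0$ after averaging over the gains, by bounded convergence. In either model, we can therefore fix one $\g$ for each $P$, the same in all slots, so that the error probability $p_e$ tends to $0$. Fano's inequality gives
\begin{align}
I(\V_i;\hat\V_i)\ge(1-p_e)\,mn_i\log q-1.\label{eq:good}
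\end{align}

\emph{Leakage.} Each entry of $\T_i$ takes fewer than $2q$ values, so
\begin{align}
I(\V_i;\T_i)=H(\T_i)-H(\U_j)\le mn_0\log(2q)-mn_0\log q=mn_0.\label{eq:leak}
\end{align}

\emph{Coding over slots.} We use the wiretap coding theorem in its random coding form \cite{CK}, \cite[Sec.~22.1]{EK}. Let $V\to(\hat V,T)$ be a discrete memoryless channel with a given input law, and let $R<I(V;\hat V)-I(V;T)$. Then there are random binned codebooks $\mathsf{C}$ of rate $R$, with letters i.i.d.\ from that law, for which the average error probability of decoding $W$ from $\hat V^n$ and the leakage $\frac1nI(W;T^n\mid\mathsf{C})$ both tend to $0$.

Draw $\U_1$ and $\U_2$ afresh in each slot. Let the two users generate $\V_1^n$ and $\V_2^n$ with independent codebooks $\mathsf{C}_1,\mathsf{C}_2$ of this kind, of rates $R_i<I(\V_i;\hat\V_i)-I(\V_i;\T_i)$. If this difference is not positive, user $i$ sends i.i.d.\ uniform digits and no message. Averaged over $\mathsf{C}_j$, the sequence $\V_j^n$ is i.i.d.\ uniform. In both channel models, user $i$ therefore faces the discrete memoryless channel $\V_i\to(\hat\V_i,\T_i)$, and the theorem applies.

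The triples $(W_1,\mathsf{C}_1,\T_1^n)$ and $(W_2,\mathsf{C}_2,\T_2^n)$ are independent of each other and of $(\Omega,\N_2^n)$. So \eqref{eq:Z} gives
\begin{align}
I(W_1,W_2;\Z^n\mid\Omega,\mathsf{C}_1,\mathsf{C}_2)\le\sum_{i=1}^2I(W_i;\T_i^n\mid\mathsf{C}_i)=o(n).
\end{align}
The sum of the two error probabilities and the normalized leakage thus vanishes on average, and hence for some sequence of fixed codebooks.

By \eqref{eq:good} and \eqref{eq:leak}, letting $P\to\infty$ with $q$ fixed achieves
\begin{align}
d_i=\frac{(n_i\log q-n_0)^+}{3\log(6q)},\qquad i=1,2.
\end{align}
This tends to $n_i/3$ as $q\to\infty$. Letting $q$ grow slowly enough with $P$ achieves the pair $(n_1/3,n_2/3)$, whose sum is $d^*(N,K)$. Theorem~\ref{theo} follows.\hfill$\square$

\section{Conclusions}
We gave a short proof of the sum s.d.o.f.\ formula of \cite{MU}, for all antenna numbers and for fixed and fading gains. The single input form \eqref{eq:scheme} is optimal in every case. Its random weights turn the minimum distance requirement into a rank condition, which can be checked at one block diagonal channel. There, the numbers $1$, $2^{1/3}$ and $2^{2/3}$ play the part of the three slots of a fading scheme. For fixed gains, the proof also shows that algebraic independence of the gains is sufficient.

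\end{document}
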